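\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\sE{{\mathcal E}}
\def\sF{{\mathcal F}}
\def\sN{{\mathcal N}}
\def\eps{\varepsilon}
\def\1{{\bf 1}}
\def\He{H^{\rm ell}}
\DeclareMathOperator*{\esup}{ess\,sup}
\DeclareMathOperator*{\einf}{ess\,inf}

\begin{document}

\title{\bf Optimal Harnack Inequalities for\\ Symmetric Jump Processes of Variable Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Barlow, Bass, Chen and Kassmann proved a parabolic Harnack inequality, on balls of radius $R\ge1$ and with an unspecified constant, for symmetric jump kernels of range one satisfying
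\[ \kappa_1|x-y|^{-d-\alpha}\le J(x,y)\le\kappa_2|x-y|^{-d-\beta},\qquad 0<\alpha<\beta<2 . \]
We prove the inequality for every radius $R$ and every time length $T$, and we find the order of the logarithm of the best constant in the whole range. For small $R$ and $T\le R^\beta$ the constant itself is comparable to $(R^\alpha/T)^{1+d/\alpha}$. We then discard the lower bound and the finite range, and give necessary and sufficient conditions for the inequality. Finally, we find the exact exponent with which the elliptic Harnack constant blows up as $R\to0$.
\end{abstract}

\section{Introduction}

The purpose of this paper is to find the best constant in the parabolic Harnack inequality of \cite{BBCK}, and the exact hypotheses under which that inequality holds.

For a measurable kernel $J\ge0$ on $\R^d\times\R^d$ put
\[ \sE(f,f)=\iint (f(y)-f(x))^2J(x,y)\,dx\,dy, \]
and let $\sF$ be the closure of $C^1_c(\R^d)$ in the norm $(\sE(f,f)+\|f\|_2^2)^{1/2}$. Fix $0<\alpha<\beta<2$ and $0<\kappa_1\le\kappa_2$. The kernels treated in \cite{BBCK} satisfy
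\begin{itemize}
\item[(A1)] $J$ is symmetric;
\item[(A2)] $J(x,y)=0$ when $|x-y|\ge1$;
\item[(A3)] $\kappa_1|x-y|^{-d-\alpha}\le J(x,y)\le\kappa_2|x-y|^{-d-\beta}$ when $|x-y|<1$.
\end{itemize}
We also use a weaker condition, which contains no lower bound:
\begin{itemize}
\item[(B)] $J$ is symmetric, $J(x,y)\le\kappa_2|x-y|^{-d-\beta}$ when $|x-y|<1$, and $\int_{|y-x|\ge1}J(x,y)\,dy\le\kappa_2$ for all $x$.
\end{itemize}
Under (B) the form $(\sE,\sF)$ is a regular Dirichlet form. Let $X$ be its Hunt process, defined outside a properly exceptional set $\sN$, and let $P_t$ be its semigroup.

We use the probabilistic definitions of \cite{BBCK}. A Borel function $u$ is \emph{caloric} on a cylinder $Q$ if, for every open $Q_1$ with $\overline{Q_1}\subset Q$ and every $(t,x)\in Q_1$ with $x\notin\sN$, the process $s\mapsto u(t-s,X_s)$, stopped when $(t-s,X_s)$ leaves $Q_1$, is a right continuous $\P^x$-martingale. A caloric function that does not depend on time is \emph{harmonic}.

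Let $H_J(R,T)\in[1,\infty]$ be the least $C$ with the following property. For all $t_0,x_0$, and every $u$ that is nonnegative and bounded on $(t_0,t_0+5T)\times\R^d$ and caloric on $(t_0,t_0+5T)\times B(x_0,4R)$,
\[ \esup_{Q^-}u\le C\einf_{Q^+}u, \]
where $Q^-=[t_0+T,t_0+2T]\times B(x_0,R)$ and $Q^+=[t_0+3T,t_0+4T]\times B(x_0,R)$. Let $H(R,T)$ be the supremum of $H_J(R,T)$ over all $J$ satisfying (A1)--(A3). Define $\He(R)$ in the same way, using harmonic functions only. The Harnack inequality of \cite[Theorem 1.7]{BBCK} says that $H(R,T)<\infty$ for $R\ge1$.

We prove three theorems.
\begin{description}
\item{(i)} We give matching upper and lower bounds for $H(R,T)$, for all $R,T>0$.
\item{(ii)} We characterize the kernels satisfying (B) for which $H_J$ is finite.
\item{(iii)} We find the power of $R$ that governs $\He(R)$ as $R\to0$.
\end{description}
The constants implicit in $\asymp$ depend only on $d,\alpha,\beta,\kappa_1,\kappa_2$.

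\begin{theorem}\label{T1}
$H(R,T)$ is finite for all $R,T>0$. More precisely,
\begin{align}
H(R,T)&\asymp (R^\alpha/T)^{1+d/\alpha} &&\text{for } R\le\tfrac1{16},\ T\le R^\beta,\label{Ha}\\
\log H(R,T)&\asymp T/R^{\beta}+\log(1+R^\alpha/T) &&\text{for } R\le1,\ T>0,\label{Hb}\\
\log H(R,T)&\asymp T/R^2+R\log(1+R/T) &&\text{for } R\ge1,\ T>0.\label{Hc}
\end{align}
\end{theorem}

\begin{remark}
\begin{description}
\item{(i)} Remark 1.8(v) of \cite{BBCK} asserts that small balls cannot be allowed. They can, although the constant tends to infinity. Its growth is polynomial: $H(R,R^\beta)\asymp R^{-(\beta-\alpha)(1+d/\alpha)}$ as $R\to0$.
\item{(ii)} By \eqref{Hc}, $\sup_{R\ge1}H(R,R^2)<\infty$. Scale invariance is therefore lost only at small scales.
\item{(iii)} The right side of \eqref{Ha} does not involve $\beta$. The worst kernel in this range is the smallest one.
\end{description}
\end{remark}

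To state the second theorem we need three conditions. The constants $C(r)$ may depend on $r$ in any way, and $f_B$ is the mean of $f$ over $B$.
\begin{itemize}
\item[(U)] For each $t>0$, $P_t$ is bounded from $L^1$ to $L^\infty$.
\item[(P)] For each $r\in(0,\frac12]$, all $x$ and all $f\in C^1_c(\R^d)$,
\[ \int_{B(x,r)}(f-f_{B(x,r)})^2\le C(r)\iint_{B(x,8r)^2}(f(y)-f(z))^2J(y,z)\,dy\,dz. \]
\item[(UJS)] For each $r\in(0,\frac12]$, $\ J(x,z)\le C(r)\int_{B(x,r)}J(y,z)\,dy$ for a.e.\ $(x,z)$ with $|x-z|\ge2r$.
\end{itemize}

\begin{theorem}\label{T2}
Assume {\rm (B)}. Then $H_J(R,T)<\infty$ for all $R,T>0$ if and only if {\rm (U)}, {\rm (P)} and {\rm (UJS)} hold.
\end{theorem}

This shows exactly how far the lower bound in (A3) can be relaxed. Let $n_-(r)$ and $n_+(r)$ be the infimum and the supremum over $x$ of $\int_{|y-x|>r}J(x,y)\,dy$.

\begin{corollary}\label{C1}
Assume {\rm (A1)}, {\rm (A2)} and $\kappa_1\le J(x,y)\le\kappa_2|x-y|^{-d-\beta}$ for $|x-y|<1$.
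\begin{description}
\item{\rm (a)} If $n_-(r)/\log(1/r)\to\infty$ as $r\to0$, then $H_J(R,T)<\infty$ for all $R,T>0$.
\item{\rm (b)} If $\liminf_{r\to0}n_+(r)/\log(1/r)<\infty$, then $H_J(R,T)=\infty$ for all $R$ and all small $T$.
\end{description}
\end{corollary}

Thus the factor $|x-y|^{-\alpha}$ in (A3) may be replaced by any function of $|x-y|$ that is bounded below by a positive constant and tends to infinity at $0$. It may not be replaced by a constant.

Harmonic functions obey a better estimate than the one inherited from Theorem \ref{T1}. Set
\[ \gamma=\max\Big\{\frac d{d+\alpha},\ \frac{d-1}{2-\beta+\alpha}\Big\}. \]

\begin{theorem}\label{T3}
$\He(R)$ is bounded for $R\ge\frac12$. For $R\le\frac12$,
\[ cR^{-(\beta-\alpha)(1+\gamma)}\le\He(R)\le CR^{-(\beta-\alpha)(1+\gamma)}\big(\log\tfrac1R\big)^{C}. \]
\end{theorem}

\begin{remark}
\begin{description}
\item{(i)} The two entries in $\gamma$ come from two examples, a small trap and a thin tube. The trap is worse when $d=1$ and the tube is worse when $d\ge3$. When $d=2$ they change places at $\beta=1+\alpha/2$.
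\item{(ii)} We have not decided whether a logarithmic factor is really present.
\end{description}
\end{remark}

The main new tool is Lemma \ref{exit}. It shows that the upper bound on $J$ alone keeps $X$ in a ball of radius $r$ for a time of order $r^\beta$, from quasi-every starting point. The proof is a De Giorgi iteration that uses no Sobolev inequality. The gain of integrability comes instead from the cutoff term in the energy inequality. By contrast, the exit estimates for variable order kernels in \cite{BBCK,BKK} use the lower bound on $J$ as well.

For kernels of one fixed order, parabolic Harnack inequalities were proved by Chen and Kumagai \cite{CK} and, with finite range, by Chen, Kim and Kumagai \cite{CKK}. Kassmann and Weidner \cite{KW} treat time dependent kernels. Bass and Kassmann \cite{BK} proved a scale dependent elliptic inequality for non-symmetric operators of variable order. Shiozawa and Wang \cite{SW} obtained large time heat kernel bounds for symmetric kernels of variable order, and the case $R\ge1$, $T\asymp R^2$ of Theorem \ref{T1} is close to \cite{CKK,SW}. The condition (UJS) originates in \cite{BBK}. Chen, Kumagai and Wang \cite{CKW} characterized the scale invariant inequality, in which one scale function controls the form from both sides. Theorem \ref{T2} is a counterpart for forms with no such function, and its easier half, necessity, follows the arguments of \cite{BBK,CKW}. The threshold in Corollary \ref{C1} is of the type found for L\'evy processes by Hartman and Wintner \cite{HW}. For second order operators the optimal dependence of the Harnack constant on the ellipticity ratio is due to Bombieri and Giusti \cite{BG}, and it is not polynomial. We know of no earlier sharp bounds for the class (A1)--(A3).

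Section 2 contains the exit estimate and a mean value inequality, and Section 3 contains lower bounds for killed semigroups. The upper bounds in Theorem \ref{T1}, together with Theorem \ref{T2} and its corollary, are proved in Section 4. Section 5 deals with harmonic functions. The examples giving the lower bounds are in Section 6.

The letters $c,C$ denote positive constants that depend only on $d,\alpha,\beta,\kappa_1,\kappa_2$, unless we say otherwise. We write $\tau_D$ for the exit time from $D$, $P^D_t$ for the killed semigroup, $\sF^D$ for its form domain, $(f,g)=\int fg$, and $u_t=u(t,\cdot)$. We enlarge $\sN$ countably many times without comment. Our reference for Dirichlet forms is \cite{FOT}.

\section{Upper bounds for exit probabilities and caloric functions}

We first collect some known facts. With our normalization the L\'evy system of $X$ is $2J(X_s,y)\,dy\,ds$.

Suppose $J_0\le J$ and $q(x)=2\int(J-J_0)(x,y)\,dy$ is bounded. By Meyer's construction (\cite{Me}; see \cite[Remarks 2.4 and 2.5]{BBCK}), $X$ is obtained from the process $X^0$ with kernel $J_0$ by inserting jumps. Given $X^0$, the probability that none is inserted by time $t$ is $\exp(-\int_0^tq(X^0_s)\,ds)$.

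Under (U), let $M(t)=\lim_{s\uparrow t}\|P_s\|_{1\to\infty}$. By \cite[Theorem 2.1]{BBCK}, the law of $X_t$ under $\P^x$ has a density bounded by $M(t)$, for every $x\notin\sN$.

Under (A1)--(A3) we have $\sE(f,f)\ge c\int(|\xi|^2\wedge|\xi|^\alpha)|\hat f|^2d\xi$. Hence $\|f\|_2^2\le Cs^d\|f\|_1^2+C(s^2\wedge s^\alpha)^{-1}\sE(f,f)$ for all $s>0$. Nash's argument \cite{Na} and the Cauchy--Schwarz inequality give, respectively,
\begin{gather}
M(t)\le C\,(t^{-d/\alpha}\vee t^{-d/2}),\label{nash}\\
\sE(f,f)\ge c\,(m^{-2/d}\wedge m^{-\alpha/d})\|f\|_2^2\quad\text{if }|\{f\ne0\}|\le m.\label{FK}
\end{gather}

Let $v$ be bounded and locally in $\sF$ near the support of a compactly supported Lipschitz function $\eta$. Put $w=(v-k)^+$ and $\bar w=(k-v)^+$. Expanding the integrands gives the identity
\begin{equation}\label{cacc}
\sE(v,\eta^2w)=\sE(\eta w,\eta w)-\iint w(x)w(y)(\eta(x)-\eta(y))^2J+2\iint\eta(x)^2w(x)\bar w(y)J .
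\end{equation}
The usefulness of the last term was noticed in \cite{CCV}.

\begin{lemma}\label{exit}
Suppose that one of the following holds.
\begin{description}
\item{\rm (i)} $J$ is symmetric, $J(x,y)\le\kappa|x-y|^{-d-b}$ for all $x\neq y$ with some $b\in(0,2)$, $r>0$, and $\phi(r)=r^b/\kappa$.
\item{\rm (ii)} $J$ satisfies {\rm (A1)--(A3)}, $r\ge1$, and $\phi(r)=r^2$.
\end{description}
Then for each $\eps\in(0,1)$ there is $c_\eps>0$ such that
\[ \P^x\big(\tau_{B(x,r)}\le c_\eps\phi(r)\big)\le\eps,\qquad x\notin\sN . \]
In case {\rm (i)}, $c_\eps$ depends only on $d$, $b$ and $\eps$.
\end{lemma}

\begin{proof}
Choose a rational $\rho\in[r/4,r/3]$ and a rational point $z$ with $|x-z|<\rho$, so that $B(z,2\rho)\subset B(x,r)$. It is enough to estimate the exit time from $B(z,2\rho)$ for quasi-every starting point in $B(z,\rho)$. We rescale, replacing $J$ by $\phi(\rho)\rho^dJ(z+\rho x,z+\rho y)$. The ball becomes $B_0=B(0,2)$, and
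\begin{equation}\label{Jup}
J(x,y)\le C|x-y|^{-d-b},
\end{equation}
where $b=2$ in case (ii).

We claim that there are $\theta>0$ and a function $\Lambda\ge0$ with the following property. If $A\subset B_0$ has measure $m$, and $f\in\sF$ vanishes off $A$, then
\begin{equation}\label{gain}
\sE(f,f)\ge\Lambda(m)\|f\|_2^2,\qquad \sup_{x\in B_0}\int_A|x-y|^2J(x,y)\,dy\le Cm^\theta(1+\Lambda(m))^{1/2}.
\end{equation}
In case (i) take $\Lambda=0$ and $\theta=\min(1,2-b)/d$, and split the integral at $|x-y|=m^{1/d}$. In case (ii) take $\theta=\min(1,2-\beta)/d$. By \eqref{FK} we may take $\Lambda(m)=c\rho^2(1\vee\rho^dm)^{-2/d}$. The integral is at most $C\min\{1,(\rho^dm)^\theta\}$. This is at most $Cm^\theta\Lambda(m)^{1/2}$, because $d\theta\le1$, $\rho\ge1/4$ and $m\le|B_0|$.

Let $\mu\ge1$ and $v(x)=\E^xe^{-\mu\tau_{B_0}}$. Then $1-v$ is $\mu$ times the $\mu$-resolvent of $\1_{B_0}$ for the killed process. So $v$ is quasi-continuous, $0\le v\le1$, and $\sE(v,g)+\mu(v,g)=0$ for $g\in\sF^{B_0}$. Put
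\[ r_n=1+2^{-n},\quad B_n=B(0,r_n),\quad k_n=\eps(1-2^{-n-1}),\quad A_n=B_n\cap\{v>k_n\},\quad m_n=|A_n| . \]
Let $a=\max(2^{d+3},16^{1/\theta})$. We show by induction that $m_n\le|B_0|a^{-n}$ if $\mu$ is large enough, depending on $\eps$. This is clear for $n=0$. Assume it for all indices up to $n$.

Let $w=(v-k_n)^+$. Let $0\le\eta\le1$ equal $1$ on $B_{n+1}$, vanish off $B(0,(r_n+r_{n+1})/2)$, and have Lipschitz constant $2^{n+2}$. Then $\eta^2w\in\sF^{B_0}$, and \eqref{cacc} gives
\begin{equation}\label{en}
\sE(\eta w,\eta w)+\mu\|\eta w\|_2^2+\mu k_n\int\eta^2w\le\iint w(x)w(y)(\eta(x)-\eta(y))^2J .
\end{equation}
By \eqref{gain}, the pairs in $B_n\times B_n$ contribute at most $C4^nm_n^{1+\theta}(1+\Lambda(m_n))^{1/2}$ to the right side. The other pairs contribute $2\int\eta^2w(x)\int_{B_n^c}w(y)J(x,y)\,dy\,dx$. Suppose $\eta(x)>0$. If $y\in B_j\setminus B_{j+1}$ with $j<n$, and $w(y)>0$, then $y\in A_j$ and $|x-y|\ge2^{-j-3}$. If $y\notin B_0$, then $|x-y|\ge1/4$. By \eqref{Jup} and the induction hypothesis,
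\[ \int_{B_n^c}w(y)J(x,y)\,dy\le C+C\sum_{j<n}2^{j(d+2)}m_j\le C . \]
For large $\mu$ these pairs are therefore absorbed by the third term in \eqref{en}.

Now use \eqref{gain} on the left of \eqref{en}, together with $\Lambda+\mu\ge\mu^{1/2}(1+\Lambda)^{1/2}$. We get
\[ (\eps2^{-n-2})^2m_{n+1}\le\|\eta w\|_2^2\le C4^n\mu^{-1/2}m_n^{1+\theta}. \]
So $m_{n+1}\le C\eps^{-2}\mu^{-1/2}a^{-n}$, which closes the induction for large $\mu$.

It follows that $v\le\eps$ a.e., and hence q.e., on $B(0,1)$. There $\P^x(\tau_{B_0}\le1/\mu)\le e\eps$. Only countably many $\eps,\rho,z$ are needed, so one exceptional set serves for all.
\end{proof}

From now on $b=(2+\beta)/2$. For $\delta\in\{\frac12,\frac14,\dots\}$ let $\sigma_\delta$ be the time of the first jump larger than $\delta$.

\begin{corollary}\label{surv}
Assume {\rm (B)} and let $x\notin\sN$.
\begin{description}
\item{\rm (a)} For each $\eps$ there is $c_\eps>0$ such that $\P^x(\tau_{B(x,r)}\le t,\ \tau_{B(x,r)}<\sigma_\delta)\le\eps$ whenever $t\delta^{b-\beta}\le c_\eps r^b$.
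\item{\rm (b)} For each $K$ there is $c_K>0$ such that $\P^x(\tau_{B(x,r)}>Kr^\beta)\ge c_K$ for $r\le1$.
\end{description}
\end{corollary}

\begin{proof}
The kernel $J_0=J\1_{\{|x-y|\le\delta\}}$ is at most $\kappa_2\delta^{b-\beta}|x-y|^{-d-b}$. So (a) follows from Lemma \ref{exit}(i) and Meyer's construction. For (b), take $\delta$ to be a small multiple of $r$, depending on $K$. Then $X^0$ stays in the ball up to time $Kr^\beta$ with probability at least $\frac12$. Given $X^0$, no jump is inserted by then with probability at least $\exp(-CKr^\beta\delta^{-\beta})$.
\end{proof}

The next lemma is our mean value inequality. The time step $t-t_1$ is not subdivided in its proof. For this reason we shall never need to know how fast $M(t)$ grows as $t\to0$.

\begin{lemma}\label{mean}
Assume {\rm (B)}. Let $r\le\frac15$, $0<t-t_1\le r^\beta$, $D=B(x_0,2r)$ and $D'=B(x_0,3r)$. Let $u\ge0$ be bounded, and caloric on a cylinder containing $[t_1,t]\times\overline D$. Put $F_s(y)=2\int_{\R^d\setminus D'}J(y,z)u(s,z)\,dz$. Then for $x\in B(x_0,r)\setminus\sN$,
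\[ u(t,x)\le P^D_{t-t_1}u_{t_1}(x)+Cr^{-d-\beta}\int_{t_1}^t\int_{D'}u(s,z)\,dz\,ds+\int_{t_1}^tP^D_{t-s}F_s(x)\,ds . \]
\end{lemma}

\begin{proof}
Put $h=t-t_1$, $p=b/(b-\beta)$, $\eps=2^{-1-p(d+\beta)}$ and $\rho_k=r2^{-k-2}$. Let $\delta_k$ be the largest dyadic number with $\delta_k\le\rho_k$ and $r^\beta\delta_k^{b-\beta}\le c_\eps\rho_k^b$. Then $\delta_k\ge cr2^{-kp}$. Let $T_0=0$ and $T_{k+1}=\inf\{s>T_k:|X_s-X_{T_k}|\ge\rho_k\}$. Let $\sigma$ be the first time $s$ such that, for some $k$, $T_k<s\le T_{k+1}$ and $|X_s-X_{s-}|>\delta_k$.

By Corollary \ref{surv}(a) and the strong Markov property,
\begin{equation}\label{geom}
\P^x(T_k\le h,\ T_k<\sigma)\le\eps^k .
\end{equation}
So almost surely $\sigma\wedge h\le T_k$ for some $k$. Since $\sum(\rho_k+\delta_k)\le r$, the process lies in $D$ at all times $s\le h$ with $s<\sigma$. By optional stopping,
\[ u(t,x)\le P^D_hu_{t_1}(x)+\E^x[u(t-\sigma,X_\sigma);\sigma\le h]. \]
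By the L\'evy system, the last term equals
\[ \sum_{k\ge0}\E^x\int_0^h\1_{\{T_k<s\le T_{k+1}\wedge\sigma\}}\int_{|z-X_s|>\delta_k}2J(X_s,z)u(t-s,z)\,dz\,ds . \]
The points $z\notin D'$ contribute at most $\int_0^hP^D_sF_{t-s}(x)\,ds$. For $z\in D'$ we have $|z-X_s|<1$, and so $J(X_s,z)\le\kappa_2\delta_k^{-d-\beta}$. It remains to use \eqref{geom} and $\sum_k\eps^k\delta_k^{-d-\beta}\le Cr^{-d-\beta}$.
\end{proof}

\section{Lower bounds on the killed heat kernel}

We write $P^D_t\succeq\ell$ on $A$ if $P^D_tf\ge\ell\int_Af$ a.e.\ on $A$, for every $f\ge0$. In this section and the next, $B_a=B(x_0,aR)$. By a \emph{standard pair} $(D,D^-)$ we mean $(B_{7/2},B_3)$ or $(B_3,B_{5/2})$.

\begin{lemma}\label{onejump}
Assume {\rm (A1)--(A3)}, and let $R\le\frac1{16}$. For each standard pair, $P^D_t\succeq\ell(t)$ on $D^-$, where one may take
\[ \ell(t)=ctR^{-d-\alpha}\ \text{ if }t\le4R^\beta,\qquad \ell(t)=cR^{2(\beta-\alpha)-d}e^{-Ct/R^\beta}\ \text{ if }t\ge R^\beta . \]
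\end{lemma}

\begin{proof}
Let $j=\kappa_1(7R)^{-d-\alpha}$. The kernel $J'=J-j\1_{D\times D}$ is nonnegative and satisfies (B). Let $P'_t$ be its semigroup killed outside $D$. The generator of $P^D_t$ is that of $P'_t$ plus the bounded operator $f\mapsto2j(\int_Df-|D|f)$. All terms of the perturbation series for $e^{2j|D|t}P^D_t$ preserve positivity. Keeping only the first order term,
\[ P^D_tf\ge2je^{-2j|D|t}\int_0^t(f,P'_{t-s}\1_D)\,P'_s\1_D\,ds . \]
Let $t\le4R^\beta$. Then $j|D|t\le C$. Corollary \ref{surv}(b), applied to $J'$ with $r=R/2$, gives $P'_s\1_D\ge c$ a.e.\ on $D^-$ for $s\le t$. This proves the first bound.

Now let $t\ge R^\beta$ and $a=R^\beta/2$. The factorization $P^D_t=P^D_aP^D_{t-2a}P^D_a$ shows that $P^D_t\succeq\ell(a)^2(P^D_{t-2a}g,g)$ on $D^-$, where $g(x)=(1-|x-x_0|/R)^+$. By the spectral theorem and Jensen's inequality,
\begin{equation}\label{jensen}
(P^D_sg,g)\ge\|g\|_2^2\exp\big(-s\sE(g,g)/\|g\|_2^2\big).
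\end{equation}
Since $\|g\|_2^2=cR^d$ and $\sE(g,g)\le CR^{d-\beta}$, the second bound follows.
\end{proof}

On large balls, and for general kernels, we use a version of the logarithmic estimate of Nash and Moser \cite{Na,Mo}. It needs no weighted Poincar\'e inequality.

\begin{lemma}\label{loglem}
Assume {\rm (B)}. Let $B'\subset B\subset B^*\subset D$ be balls. Let $0\le\eta\le1$ be Lipschitz, compactly supported in $D$, and equal to $1$ on $B^*$. Suppose that $t>0$ and $K\ge1$ satisfy
\begin{description}
\item{\rm (i)} $\|P_s\|_{1\to\infty}\le K/|B|$, and $P^D_s\1_B\ge1/K$ a.e.\ on $B'$, for $s\in[t/3,2t/3]$;
\item{\rm (ii)} $\int_B(v-v_B)^2\le Kt\iint_{B^*\times B^*}(v(x)-v(y))^2J$ for $v\in\sF$;
\item{\rm (iii)} $|D|+t\sE(\eta,\eta)\le K|B|$.
\end{description}
Then $P^D_t\succeq c(K)/|B|$ on $B'$.
\end{lemma}

\begin{proof}
Let $f$ be a bounded probability density on $B'$. Put $u_s=|B|P^D_sf$ and $v_s=\log(u_s+\eps)$, where $\eps=e^{-L}/(4K)$ and $L$ is chosen below. For $a,a'>0$ and $p,q\ge0$,
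\[ -(a-a')\Big(\frac{p^2}a-\frac{q^2}{a'}\Big)=p^2\frac{a'}a+q^2\frac a{a'}-p^2-q^2\ge-(p-q)^2 . \]
If $p=q=1$, the left side is at least $(\log a-\log a')^2$. Since $\eta^2/(u_s+\eps)\in\sF^D$, we obtain
\[ \frac d{ds}\int\eta^2v_s=-\sE\Big(u_s,\frac{\eta^2}{u_s+\eps}\Big)\ge\iint_{B^*\times B^*}(v_s(x)-v_s(y))^2J-\sE(\eta,\eta). \]
Integrate over $[t/3,2t/3]$, where $\log\eps\le v_s\le\log(K+\eps)$. By (iii), and (ii) applied to $v_s-\log\eps$,
\[ \int_{t/3}^{2t/3}\int_B(v_s-(v_s)_B)^2\,dx\,ds\le K^2t|B|\big(1+\log(1+4K^2e^L)\big). \]

By (i) and symmetry, $u_s\le K$ and $(u_s)_B\ge1/K$. So $u_s\ge1/(2K)$ on a subset of $B$ of measure at least $|B|/(2K^2)$. The values of $v_s$ on this subset exceed those on $Z_s(f)=B\cap\{u_s\le\eps\}$ by at least $L$. Hence the inner integral above is at least $L^2|Z_s(f)|/(2K^2)$. For $L=L(K)$ large enough this gives
\[ \int_{t/3}^{2t/3}|Z_s(f)|\,ds\le t|B|/12 . \]
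If $g$ is a second such density, there is therefore an $s$ with $|Z_s(f)|+|Z_{t-s}(g)|\le|B|/2$. Then $(P^D_tf,g)=(P^D_sf,P^D_{t-s}g)\ge\eps^2/(2|B|)$.
\end{proof}

\begin{corollary}\label{lower}
\begin{description}
\item{\rm (a)} Assume {\rm (A1)--(A3)}. There is a constant $K_0\ge9$ such that $P_t^{B(x_0,K_0\rho)}\succeq c\rho^{-d}$ on $B(x_0,3\rho)$, for all $\rho\ge1$ and $t\in[\rho^2,4\rho^2]$.
\item{\rm (b)} Assume {\rm (B)}, {\rm (U)} and {\rm (P)}. Let $R\le\frac1{16}$ and $T>0$. There is $\ell>0$, independent of $x_0$, such that $P^D_t\succeq\ell$ on $D^-$ for both standard pairs and all $t\in[T,4T]$.
\end{description}
\end{corollary}

\begin{proof}
(a) Apply Lemma \ref{loglem} to the balls about $x_0$ of radii $3\rho$, $K_1\rho$, $2K_1\rho$ and $3K_1\rho$. For a large constant $K_1$, (i) follows from \eqref{nash} and Lemma \ref{exit}(ii). Condition (iii) holds because we can arrange $\sE(\eta,\eta)\le C\rho^{d-2}$. For (ii), let $\tilde v$ be the convolution of $v$ with a smooth probability density supported in $B(0,1)$. Then
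\[ |v(x)-\tilde v(x)|^2+|\nabla\tilde v(x)|^2\le C\int_{|y-x|<1}(v(y)-v(x))^2\,dy . \]
Now use the classical Poincar\'e inequality for $\tilde v$ on $B$, and the bound $J(x,y)\ge\kappa_1$ for $|x-y|<1$.

(b) Let $r=R/40$ and $z\in D^-$. Apply Lemma \ref{loglem} to the balls about $z$ of radii $r,2r,16r,17r$, all of which lie in $D$. Its hypotheses follow from (U), (P) and Corollary \ref{surv}(b). Thus $P^D_{t/1000}\succeq\ell_0>0$ on $B(z,r)$, uniformly in $z$ and in $t\in[T,4T]$. Any two points $z,z'\in D^-$ are joined within $D^-$ by $1000$ steps of length at most $r/4$. The semigroup property gives $P^D_tf\ge\ell_1\int_{B(z,r/2)}f$ a.e.\ on $B(z',r/2)$. Cover $D^-$ by a bounded number of such balls.
\end{proof}

\section{Parabolic Harnack inequality}

We treat small balls first, then large balls with $T=R^2$, and reach the other cylinders by chaining. We always take $t_0=0$ and write $I=\einf_{Q^+}u$.

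\medskip\noindent{\bf Small balls.}
Assume (B) and (U), and let $R\le\frac1{16}$. Suppose that $P^D_t\succeq\ell$ on $D^-$ for both standard pairs and all $t\in[T,4T]$. Let $u$ be as in the definition of $H_J(R,T)$, and put
\[ F_s(y)=2\int_{\R^d\setminus B_3}J(y,z)u(s,z)\,dz,\qquad\Theta=\int_{T/2}^{2T}\|F_s\|_{L^\infty(B_2)}\,ds . \]
Let $(t,x)\in Q^+$ with $x\notin\sN$. By optional stopping, $u(t,x)\ge P^{B_{7/2}}_{t-s}u_s(x)$ for $s\in[T/2,2T]$. Therefore
\begin{equation}\label{L1}
\|u_s\|_{L^1(B_3)}\le I/\ell,\qquad s\in[T/2,2T].
\end{equation}
Stopping at $\tau_{B_3}\wedge(t-T/2)$ and using the L\'evy system, we also have
\begin{equation}\label{tail}
u(t,x)\ge\int_{T/2}^{2T}P^{B_3}_{t-s}F_s(x)\,ds,\qquad\text{whence}\qquad\int_{T/2}^{2T}\int_{B_{5/2}}F_s(y)\,dy\,ds\le I/\ell .
\end{equation}
Put $S=T\wedge R^\beta$. Lemma \ref{mean} with $r=R$ and $t-t_1=S/2$, combined with \eqref{L1}, yields
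\begin{equation}\label{master}
\esup_{Q^-}u\le\big(M(S/2)+CR^{-d}\big)\,I/\ell+\Theta .
\end{equation}

\medskip\noindent{\bf Proof of the upper bounds in Theorem \ref{T1} for $R\le\frac1{16}$.}
Let $y\in B_2$ and $z\notin B_3$ with $|y-z|<1$. The set $B_{5/2}\cap B(z,|y-z|)$ contains a ball of radius $R/4$. By (A3),
\begin{equation}\label{ujs}
J(y,z)\le C|y-z|^{\alpha-\beta}R^{-d}\int_{B_{5/2}}J(y',z)\,dy' .
\end{equation}
By (A2) this is also true when $|y-z|\ge1$.

Suppose that $T\le R^\beta$. By Lemma \ref{onejump} we may take $\ell=cTR^{-d-\alpha}$. Write $F_s=F'_s+F''_s$, where $F'_s$ comes from the points $z$ with $|z-x_0|<\frac12$. For the remaining $z$ we have $|y-z|\ge\frac38$. So by \eqref{ujs} and \eqref{tail}, $F''$ contributes at most $CR^{-d}I/\ell$ to $\Theta$.

If $3R\le|z-x_0|<\frac12$, $y\in B_2$ and $y'\in B_3$, then $|y-z|\ge|z-x_0|/3$ and $|y'-z|\le2|z-x_0|<1$. Hence $J(y,z)\le CR^{\alpha-\beta}J(y',z)$. By Corollary \ref{surv}(b), for $(t,x)\in Q^+$ with $x\notin\sN$,
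\[ \sup_{B_2}F'_s\le CR^{\alpha-\beta}\inf_{B_3}F'_s\le CR^{\alpha-\beta}P^{B_3}_{t-s}F'_s(x). \]
By the first part of \eqref{tail}, $F'$ contributes at most $CR^{\alpha-\beta}I$ to $\Theta$. Since $R^{\alpha-\beta}\le R^\alpha/T$, we have shown that
\begin{equation}\label{theta}
\Theta\le C(R^\alpha/T)\,I .
\end{equation}
Now \eqref{master} and \eqref{nash} give $H(R,T)\le C(R^\alpha/T)^{1+d/\alpha}$. This is the upper bound in \eqref{Ha}, and it implies the one in \eqref{Hb} for these $T$.

Suppose that $T\ge R^\beta$. By \eqref{ujs} and \eqref{tail}, $\Theta\le CR^{\alpha-\beta-d}I/\ell$. Inserting the second bound of Lemma \ref{onejump} in \eqref{master}, we find
\[ \log H(R,T)\le C\big(T/R^\beta+\log R^{\alpha-\beta}\big). \]
This suffices, because $\log R^{\alpha-\beta}\le\log(1+R^\alpha/T)+T/R^\beta$. \qed

\medskip
Let $H_J(\rho,s;K)$ be defined like $H_J(\rho,s)$, but with $u$ required to be caloric on the cylinder over $B(x_0,K\rho)$ instead of $B(x_0,4\rho)$. The iteration in the next proof is of the kind used in \cite{BL}.

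\begin{lemma}\label{large}
Under {\rm (A1)--(A3)}, $H_J(\rho,\rho^2;K_0+1)\le C$ for all $\rho\ge1$.
\end{lemma}

\begin{proof}
Let $N=\sup\{\|u_s\|_{L^1(B(x_0,3\rho))}:\rho^2/2\le s\le2\rho^2\}$. As in \eqref{L1}, Corollary \ref{lower}(a) gives $N\le C\rho^dI$. We show that $u\le C\rho^{-d}N$ a.e.\ on $Q^-$.

Let $\eps=2^{-d-1}$, and take $c_\eps\le1$ from Lemma \ref{exit}(ii). Put $r_k=\rho2^{-k-3}$. Define $R_0=\rho$, $R_{k+1}=R_k+2r_k$, $s_0=\rho^2$ and $s_{k+1}=s_k-c_\eps r_k^2$. Then $R_k\le\frac32\rho$ and $s_k\ge\frac34\rho^2$. Let $S_k$ be the supremum of $u$ over $[s_k,2\rho^2]\times(B(x_0,R_k)\setminus\sN)$, and let $n$ be the first index with $r_n<1$.

For $k<n$, start at a point $(t,x)$ of the $k$th set and stop at $\tau_{B(x,r_k)}\wedge c_\eps r_k^2$. By (A2) the stopped process lies within distance $r_k+1\le2r_k$ of $x$. Hence
\[ S_k\le M(c_\eps r_k^2)N+\eps S_{k+1}\le C2^{kd}\rho^{-d}N+\eps S_{k+1}. \]
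Lemma \ref{mean}, centered at $x$ with $r=\frac15$ and $t-t_1=\frac1{25}$, gives $S_n\le CN$. Since $\eps^n\le C\rho^{-d}$, we conclude that $S_0\le C\rho^{-d}N$.
\end{proof}

\begin{lemma}\label{chain}
If $K\rho\le3R$ and $T/s\ge\max(6,4R/\rho)$, then $H_J(R,T)\le H_J(\rho,s;K)^{2T/s}$.
\end{lemma}

\begin{proof}
Let $u^*$ and $u_*$ be the essential upper and lower limits of $u$ at a point. Then $u_*\le u^*$ everywhere, and $u_*\le u\le u^*$ a.e. Join $(t_1,x_1)\in Q^-$ to $(t_2,x_2)\in Q^+$ by $n=\lceil(t_2-t_1)/(2s)\rceil\le2T/s$ equal steps. Each step $(t,x)\to(t',x')$ has $t'-t\in[\frac32s,2s]$ and $|x-x'|\le\rho$. Consider the cylinder of height $5s$ and radius $K\rho$ centered at the midpoint of the step. It lies in $(0,5T)\times B_4$, and the two endpoints are interior to its lower and upper boxes. So $u^*(t,x)\le H_J(\rho,s;K)\,u_*(t',x')$. Multiply these inequalities.
\end{proof}

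\noindent{\bf Proof of the upper bounds in Theorem \ref{T1} for $R\ge\frac1{16}$.}
For $\frac1{16}\le R\le1$ the right sides of \eqref{Hb} and \eqref{Hc} are comparable, so we only consider \eqref{Hc}. Let $K=K_0+1$.

If $R\ge K$ and $T\ge KR$, apply Lemmas \ref{large} and \ref{chain} with $\rho=\min(R,T/R)/K$ and $s=\rho^2$. This gives $\log H\le C(T/R^2+R^2/T)$, and here $R^2/T\le CR\log(1+R/T)$.

Otherwise, apply \eqref{Ha} and Lemma \ref{chain} with $\rho=\frac1{32}$, $s=\rho^2\min(1,T/R)$ and $4$ in place of $K$. This gives $\log H\le C(T+R)\log(2+R/T)$. If $T\le KR$, that is at most $CR\log(1+R/T)$. If $T>KR$, then $R<K$ and it is at most $CT/R^2$. \qed

\medskip\noindent{\bf Proof of Theorem \ref{T2}.}
In this proof constants may depend on $J$, $R$, $T$ and $r$, but not on $x_0$.

Assume (U), (P) and (UJS), and let $R\le\frac1{16}$. Corollary \ref{lower}(b) supplies $\ell$. By (UJS) with $r=R/2$ we have $\|F_s\|_{L^\infty(B_2)}\le C\int_{B_{5/2}}F_s$. So \eqref{tail} and \eqref{master} show that $H_J(R,T)<\infty$ for all $T$. Lemma \ref{chain} extends this to all $R$.

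Conversely, suppose that $H_J$ is finite. We test it on three caloric functions. Each is $L^2$-continuous in time on the relevant ball, so bounds for almost every time hold at every time.

For (U), take $u=P_tf$ with $f\ge0$ bounded and integrable. Then $I\le\|f\|_1/|B_1|$. As $x_0$ is arbitrary,
\begin{equation}\label{necU}
\|P_{2T}\|_{1\to\infty}\le H_J(R,T)/|B(0,R)| .
\end{equation}

For (P), let $R=2r$, $T=r^\beta$, $D=B(x_0,8r)$ and $B=B(x_0,r)$. Take $u=P^D_tf$ with $f\ge0$ bounded and supported in $B$. By symmetry and Corollary \ref{surv}(b), the mean of $u$ over $Q^-$ is at least $c\int f$. Hence $P^D_{3T}\succeq c$ on $B$. Let $\sE^*$ be the closure on $C^1(\overline D)$ of $\iint_{D\times D}(v(x)-v(y))^2J$, with semigroup $P^*_t$. On $C_c^1(D)$ the form $\sE$ equals $\sE^*$ plus a killing term, so $P^D_t\le P^*_t$. Therefore
\[ 6T\,\sE^*(v,v)\ge2(v-P^*_{3T}v,v)\ge\iint(v(x)-v(y))^2P^*_{3T}(x,dy)\,dx\ge c\iint_{B\times B}(v(x)-v(y))^2\,dx\,dy, \]
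which is (P).

For (UJS), let $R=r/5$, $T=1$ and $D=B_4$. Let $g\ge0$ be bounded and vanish on $B_5$, and put $F(y)=2\int J(y,z)g(z)\,dz$ for $y\in D$. For $0<h<1$ take
\[ u(t,x)=\E^x[g(X_{\tau_D});\,1<t-\tau_D<1+h]. \]
For $x\in D$ and $t>1+h$ the L\'evy system gives $u(t,x)=\int_1^{1+h}P^D_{t-s}F(x)\,ds$. Thus $I\le Ch\int_DF$, and so $u_t\le Ch\int_DF$ a.e.\ on $B_1$ for $t\in(1+h,2)$. Divide by $h$, let $h\to0$, and then let $t\downarrow1$. We get $F\le C\int_DF$ a.e.\ on $B_1$. Since $g$ is arbitrary,
\[ J(x,z)\le C\int_DJ(y,z)\,dy\le C\int_{B(x,r)}J(y,z)\,dy\quad\text{for a.e.\ }(x,z)\in B_1\times B_5^c . \]
Letting $x_0$ run through the rational points gives (UJS). \qed

\medskip\noindent{\bf Proof of Corollary \ref{C1}.}
(a) Conditions (P) and (UJS) are immediate from the bounds on $J$. To prove (U) we iterate the use of Meyer's construction made in \cite{BGK}. Let $P^{(k)}_t$ be the symmetric semigroup of $X$ killed at its first jump larger than $2^{-k}$. Thus $P^{(0)}_t=P_t$, and the norm of $P^{(k)}_t$ on each $L^p$ is at most $e^{-2tn_-(2^{-k})}$. Let $A_k$ be the integral operator with kernel $2J\1_{\{2^{-k-1}<|x-y|\le2^{-k}\}}$. Duhamel's formula gives
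\[ P^{(k)}_t-P^{(k+1)}_t=\int_0^tP^{(k+1)}_sA_kP^{(k)}_{t-s}\,ds . \]
So $\|P^{(k)}_t-P^{(k+1)}_t\|_{1\to\infty}\le Ct\,2^{k(d+\beta)}e^{-2tn_-(2^{-k})}$. This is summable for every $t>0$, and $P^{(k)}_t\to0$. Hence (U) holds.

(b) Suppose that $n_+(r)\le K\log(1/r)$ along a sequence $r\to0$. Put $\rho=r^{1-\beta/2}$ and $g(x)=(1-|x|/\rho)^+$. Splitting the energy at $|x-y|=r$ gives $\sE(g,g)\le C(1+n_+(r))\|g\|_2^2$. As in \eqref{jensen},
\[ \|P_t\|_{1\to\infty}\ge(P_tg,g)/\|g\|_1^2\ge ce^{-Ct}\,r^{-d(1-\beta/2)+CKt}. \]
For small $t$ the right side is unbounded along the sequence. Now use \eqref{necU}. \qed

\section{Elliptic Harnack inequality}

In this section we prove the upper bound in Theorem \ref{T3}. Theorem \ref{T1} with $T=R^2$ covers all $R$ bounded away from $0$, so let $R$ be small. Put
\[ \lambda=R^{\beta-\alpha},\qquad q=2-\beta+\alpha . \]
We rescale, replacing $J$ by $R^{d+\beta}J(x_0+Rx,x_0+Ry)$, and now write $B_a=B(0,a)$. Conditions (A2) and (A3) become: $J(x,y)=0$ for $|x-y|\ge1/R$, and
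\begin{equation}\label{scaled}
\kappa_1\lambda|x-y|^{-d-\alpha}\le J(x,y)\le\kappa_2|x-y|^{-d-\beta},\qquad|x-y|<1/R .
\end{equation}

Let $h\ge0$ be bounded and harmonic in $B_4$, and let $I=\einf_{B_1}h$. We use the following result of Chen \cite[Lemma 2.3 and Theorem 2.11]{Ch}: a bounded function that is harmonic in an open set $D$ is locally in $\sF$ there, and $\sE(h,g)=0$ for $g\in\sF\cap C_c(D)$. By approximation, this equation holds for all $g\in\sF$ with compact support in $D$.

Take $T=R^\beta$ in \eqref{L1} and \eqref{theta}, and rescale. With $N=C\lambda^{-1}I$ we obtain
\begin{equation}\label{N}
\|h\|_{L^1(B_3)}\le N,\qquad\int_{\R^d\setminus B_3}J(y,z)h(z)\,dz\le N\quad\text{for a.e.\ }y\in B_2 .
\end{equation}
We may assume $N>0$. Next apply Lemma \ref{mean}, in the original coordinates, with $r=R/8$ and $t-t_1=r^\beta$. By \eqref{nash} and \eqref{N}, for every $k\ge0$,
\begin{equation}\label{crude}
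h(x)\le k+C\lambda^{-d/\alpha}\int_{B(x,1/4)}(h-k)^++CN,\qquad x\in B_{3/2}\setminus\sN .
\end{equation}
In particular, $h\le C\lambda^{-d/\alpha}N$ a.e.\ on $B_{3/2}$. We shall find a level $k$ for which the middle term in \eqref{crude} is harmless.

Let $n_0=\lceil C_0\log(1/\lambda)\rceil$ with $C_0=2+8d/\alpha$. Put
\[ \delta=\frac1{8n_0},\qquad\mu=\lambda\delta^{d+4},\qquad m'=c_1\mu^\gamma,\qquad m=c_2\delta m',\qquad k=\frac{2N}m, \]
where $c_1,c_2$ are small constants. The set $A=B_3\cap\{h>k/2\}$ has measure at most $m$. For $x\in B_{3/2}$ define
\[ V(x)=\int_{B_3\setminus A}J(x,y)\,dy . \]
If $A$ fills at most half of $B(x,s)$ and $s\le1$, then $V(x)\ge c\lambda s^{-\alpha}$. In particular,
\begin{equation}\label{Vmin}
V\ge c\lambda m^{-\alpha/d}.
\end{equation}

Let $r_n=\frac32-2n\delta$, so that $r_{n_0}=\frac54$. Our cutoffs vary only on spheres near which $A$ is thin. Choosing radial cutoffs by slicing is an idea that we take from Bella and Sch\"affner \cite{BS}.

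\begin{lemma}\label{cut}
Let $\lambda$ be small and $0\le n<n_0$. There is a function $0\le\eta\le1$, with Lipschitz constant at most $2/\delta$, which equals $1$ on $B_{r_{n+1}}$, vanishes off $B_{r_{n+1}+\delta}$, and satisfies
\[ \Gamma(x):=\int_A(\eta(x)-\eta(y))^2J(x,y)\,dy\le V(x),\qquad x\in B_{3/2}. \]
\end{lemma}

\begin{proof}
Let $G$ be the closed set of $g\in\R$ such that $|A\cap\{y:||y|-g|<s\}|\le m's$ for all $s>0$. By the Hardy--Littlewood maximal inequality, $|\R\setminus G|\le Cm/m'\le\delta/2$ if $c_2$ is small. Put $G_n=G\cap[r_{n+1},r_{n+1}+\delta]$ and
\[ \eta(x)=|G_n\cap[|x|,\infty)|\,/\,|G_n| . \]
Only the bound on $\Gamma$ needs proof. Fix $x$, and let $\rho$ be the distance from $|x|$ to $G$. Then $\eta$ is constant on $B(x,\rho)$, and $|A\cap B(x,s)|\le2m's$ for $s\ge\rho$. Hence
\begin{equation}\label{dy}
\Gamma(x)\le C\delta^{-2}\sum_{s\text{ dyadic},\ \rho<s\le8}s^{2-d-\beta}|A\cap B(x,s)| .
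\end{equation}

Put $s_0=\mu^{1/q}$. The definition of $\gamma$ gives
\begin{equation}\label{two}
m'\le c_1s_0^{d-1},\qquad(m')^{1+\alpha/d}\le\mu .
\end{equation}
Let $\max(\rho,s_0)\le s\le8$, and let $s'$ be the radius of a ball of volume $4m's$. If $c_1$ is small, then $s'\le\min(s,1)$ by \eqref{two}. So $A$ fills at most half of $B(x,s')$, and
\begin{equation}\label{Vs}
V(x)\ge c\lambda(m's)^{-\alpha/d}.
\end{equation}
The corresponding term of the sum in \eqref{dy} is therefore at most
\[ C\lambda^{-1}V(x)\,(m')^{1+\alpha/d}s^{3-d-\beta+\alpha/d}. \]
This is monotone in $s$. By \eqref{two} it is at most $C\lambda^{-1}\mu V(x)$ both at $s=s_0$ and at $s=8$. There are at most $C\log(1/\mu)\le C/\delta$ such terms.

Terms with $s<s_0$ occur only if $\rho<s_0$. They add up to at most $Cs_0^{2-\beta}$. In this case \eqref{Vs} at $s=s_0$ gives $V(x)\ge c\lambda s_0^{-\alpha}$, so their sum is again at most $C\lambda^{-1}\mu V(x)$.

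Altogether $\Gamma\le C\delta^{-3}\lambda^{-1}\mu V=C\delta^{d+1}V$, which is at most $V$ when $\lambda$ is small.
\end{proof}

\noindent{\bf Proof of the upper bound in Theorem \ref{T3}.}
Let $w=(h-k)^+$ and $\bar w=(k-h)^+$, and take $\eta$ from Lemma \ref{cut}. We use \eqref{cacc} with $v=h$; its left side is zero. For a.e.\ $x$ with $\eta(x)>0$, \eqref{N} gives
\[ \int_{\R^d\setminus B_{r_n}}w(y)J(x,y)\,dy\le C\delta^{-d-\beta}N . \]
On the other hand, by \eqref{Vmin} and \eqref{two},
\[ \int\bar w(y)J(x,y)\,dy\ge\tfrac k2V(x)\ge cN\lambda m^{-1-\alpha/d}\ge c\delta^{-d-4}N . \]
So for small $\lambda$, the last term of \eqref{cacc} absorbs the part of the middle term that lies outside $B_{r_n}\times B_{r_n}$. Since $\eta w$ vanishes on $B_3\setminus A$, we are left with
\[ 2\int_{B_{r_{n+1}}}w^2V\le\sE(\eta w,\eta w)\le\iint_{B_{r_n}\times B_{r_n}}w(x)w(y)(\eta(x)-\eta(y))^2J\le\int_{B_{r_n}}w^2\,\Gamma . \]
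For $n=0$ use $\Gamma\le C\delta^{-2}$ and $w\le C\lambda^{-d/\alpha}N$. For $n\ge1$ use $\Gamma\le V$. As $V\ge c\lambda$, we get, for small $\lambda$,
\[ \int_{B_{5/4}}w^2\le C2^{-n_0}n_0^2\,\lambda^{-1-2d/\alpha}N^2\le\lambda^{2d/\alpha}N^2 . \]
Now \eqref{crude} shows that $h\le k+CN\le C\lambda^{-1-\gamma}\delta^{-C}I$ a.e.\ on $B_1$. \qed

\section{The constants cannot be improved}

\noindent{\bf Proof of the lower bounds in Theorem \ref{T1}.}
For $a\in\{\alpha,\beta\}$ let $Z^a$ be the L\'evy process with kernel $J^a(x,y)=\kappa_1|x-y|^{-d-a}\1_{\{|x-y|<1\}}$. Both kernels satisfy (A1)--(A3). We take $x_0=0$.

\emph{Short times.} Removing the jumps larger than $r$ and using Chebyshev's inequality gives $\P^0(|Z^\alpha_t|\ge r)\le Ctr^{-\alpha}$. Let $\rho=KT^{1/\alpha}$ and $u(t,x)=\P^x(|Z^\alpha_t|<\rho)$. For a large constant $K$ we have $u\ge\frac12$ on $[T,2T]\times B(0,\rho/2)$. If $\rho\le R/4$ and $t\le4T$, then
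\[ \int_{|x|>R/2}u(t,x)\,dx\le|B(0,\rho)|\,\P^0(|Z^\alpha_t|\ge R/4)\le CT^{1+d/\alpha}R^{-\alpha}. \]
So $\einf_{Q^+}u\le C(T/R^\alpha)^{1+d/\alpha}$, and
\begin{equation}\label{low1}
H(R,T)\ge c(R^\alpha/T)^{1+d/\alpha}.
\end{equation}
If $\rho>R/4$ this is trivial, because $H\ge1$.

\emph{Long times.} The semigroup of $Z^\beta$ killed outside $B(0,4R)$ is irreducible and has a bounded kernel. It therefore has a bounded positive first eigenfunction $g$, with eigenvalue $e^{-\lambda_1t}$. Extend $g$ by zero. Then $e^{-\lambda_1t}g(x)$ is caloric, and so $H(R,T)\ge e^{3\lambda_1T}$. By \eqref{FK} with $\beta$ in place of $\alpha$,
\begin{equation}\label{low2}
\log H(R,T)\ge cT\,(R^{-2}\wedge R^{-\beta}).
\end{equation}

\emph{Long distances.} For $\theta>0$ let
\[ \Phi(\theta)=2\int(\cosh\theta y_1-1)J^\beta(0,y)\,dy\le C_1\theta(e^{2\theta}-1). \]
The function equal to $\exp(\theta x_1+t\Phi(\theta))$ for $|x|<4R+2$, and to zero elsewhere, is caloric for $Z^\beta$ over $B(0,4R)$. Hence $\log H\ge2\theta R-T\Phi(\theta)$. Choosing $e^{2\theta}-1=R/(C_1T)$ gives
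\begin{equation}\label{low3}
\log H(R,T)\ge\theta R\ge cR\log(1+R/T).
\end{equation}

The lower bound in \eqref{Ha} is \eqref{low1}, and the one in \eqref{Hc} follows from \eqref{low2} and \eqref{low3}. For \eqref{Hb}, use \eqref{low1} and \eqref{low2} when $R^\alpha/T$ exceeds a large constant. In the opposite case $T/R^\beta\ge c$, and \eqref{low2} alone is enough. \qed

\medskip\noindent{\bf Proof of the lower bound in Theorem \ref{T3}.}
We work in the rescaled setting \eqref{scaled}, with $\lambda$ small. Let $n\ge1$ be an integer and let $\eps\le\min(\frac1n,\frac1{16})$. Put
\[ z_i=\frac{5i}ne_1,\qquad Q_i=B(z_i,\eps),\qquad S=\bigcup_{i=0}^nQ_i,\qquad S'=\bigcup_{i=0}^nB(z_i,2\eps),\qquad F=B(-8e_1,1). \]
Let $J$ equal the upper bound in \eqref{scaled} on $S\times S$, on $(B_4\setminus S')\times F$ and on $F\times(B_4\setminus S')$. Let it equal the lower bound at all other pairs with $|x-y|<1/R$. Thus the process moves quickly along the chain $S$, and from the rest of $B_4$ it is quickly removed to $F$.

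Let $0\le g\le1$ equal $1$ on $S$, vanish off $S'$, and have Lipschitz constant $1/\eps$. The function $h(x)=\E^xg(X_{\tau_{B_4}})$ is bounded and harmonic in $B_4$.

We first show that $h$ is large on $Q_0$. The pairs on which $J$ takes its upper value contribute nothing to $\sE(g,g)$. By the Dirichlet principle,
\[ \sE(h,h)\le\sE(g,g)\le C\lambda n\eps^{d-\alpha}. \]
Let $h_i$ be the mean of $h$ over $Q_i$. We have $h_n=1$, and $J\ge cn^{d+\beta}$ on $Q_i\times Q_{i+1}$. By the Cauchy--Schwarz inequality,
\[ (1-h_0)^2\le n\sum_{i<n}(h_i-h_{i+1})^2\le Cn^{1-d-\beta}\eps^{-2d}\,\sE(h,h)\le C_2\lambda n^{2-d-\beta}\eps^{-d-\alpha}. \]
Define $\eps$ by $\eps^{d+\alpha}=4C_2\lambda n^{2-d-\beta}$. Then $\esup_{B_1}h\ge h_0\ge\frac12$. We use two values of $n$:
\begin{align*}
n&=1, & \eps&\asymp\lambda^{1/(d+\alpha)}, & n\eps^d&\asymp\lambda^{d/(d+\alpha)} &&\text{(the trap)};\\
n&=\lfloor(4C_2\lambda)^{-1/q}\rfloor, & \eps&\asymp\lambda^{1/q}, & n\eps^d&\asymp\lambda^{(d-1)/q} &&\text{(the tube)}.
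\end{align*}
In both cases $\eps\le\min(\frac1n,\frac1{16})$ and $\lambda\eps^{-\alpha}\le C$, provided $\lambda$ is small.

Next we show that $h$ is small on $W=B(-\frac12e_1,\frac14)$. Let $Z$ be the L\'evy process whose kernel is the lower bound in \eqref{scaled}, and let $\sE^Z$ be its form. Let $X'$ be the process whose kernel differs from that of $Z$ only by taking the upper value on $S\times S$. The two forms agree on functions that vanish on $S$. So $X'$ and $Z$ have the same law before the hitting time $\sigma$ of $\overline{S'}$.

By Meyer's construction, $X$ arises from $X'$ by inserting jumps. From $B_4\setminus S'$ these lead into $F$, at a rate bounded below by a constant $\mu_0>0$. Such a jump leaves $B_4$ and lands where $g=0$. For $g(X_{\tau_{B_4}})$ to be positive, the process must therefore reach $\overline{S'}$ no later than $\tau_{B_4}$, with no jump inserted before. Hence, for a.e.\ $x\in W$,
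\[ h(x)\le\psi(x):=\E^x\big[e^{-\mu_0\sigma(Z)}\big]. \]
The function $\psi$ is the $\mu_0$-equilibrium potential of $\overline{S'}$ for $Z$. Its equilibrium measure $\pi$ is carried by $\overline{S'}$, and its mass is the $\mu_0$-capacity of that set \cite[Sections 2.2 and 4.2]{FOT}. Let $\tilde g$ be a cutoff at scale $\eps$ that equals $1$ near $\overline{S'}$. Then
\[ \pi(\R^d)\le\sE^Z(\tilde g,\tilde g)+\mu_0\|\tilde g\|_2^2\le C(\lambda\eps^{-\alpha}+1)\,n\eps^d\le Cn\eps^d . \]
The distance from $W$ to $S'$ is at least $\frac18$, and $\P^y(|Z_t-y|\ge\frac18)\le C\lambda t$. By symmetry,
\[ \int_W\psi=\int\!\!\int_0^\infty e^{-\mu_0t}\,\P^y(Z_t\in W)\,dt\,\pi(dy)\le C\lambda n\eps^d . \]
So $\einf_{B_1}h\le C\lambda n\eps^d$. The better of the two choices of $n$ gives $\He(R)\ge c\lambda^{-1-\gamma}$. \qed

\end{document}
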